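# Bender–Dunne Polynomials in Any Dimension and Their Exact Weight Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Bender–Dunne polynomials in $N$ spectral variables for four families of separable $N$-dimensional quasi-exactly solvable models, which include the anisotropic sextic oscillator, and we find their weight functions. The polynomials of genus one are orthogonal on the exactly calculable levels, with positive weights. Those of genus two are orthogonal on the remaining levels. Their weights alternate in sign and are the residues of $1/(D_0D_1\cdots D_N)$, where the $D_i$ are one-dimensional spectral determinants. The formula remains true for couplings at which the model is not quasi-exactly solvable. For positive coupling, $1/(D_0\cdots D_N)$ is itself a continuous weight function on the imaginary $N$-plane.

## 1. Introduction

Bender and Dunne [1] observed that the wave function of the sextic oscillator generates polynomials $P_n(E)$ in the energy which obey a three-term recurrence. If the model has $M+1$ exactly calculable levels, then a) these levels are the zeros of $P_{M+1}$; b) the higher polynomials factor as $P_{M+1+n}=P_{M+1}Q_n$; c) the quotients $Q_n$ form a new orthogonal system.

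Krajewska, Ushveridze and Walczak [2] extended this to any tridiagonal hamiltonian, and called $P_n$ and $Q_n$ the polynomials of genus one and genus two. They argued that the weight of genus one is supported on the exactly calculable levels, and that of genus two on all the others. Their derivation is formal, and it leaves the weights of genus two as unevaluated scalar products. They reached multi-dimensional models through the Lanczos procedure, which gives polynomials in one variable only.

Finkel, González-López and Rodríguez [3] made the one-dimensional theory of genus one rigorous and proved positivity for several normal forms; see also [4]. Dorey, Dunning and Tateo [5] identified the non-calculable levels of the sextic oscillator with the spectrum of another sextic oscillator. Polynomials generated by Heun functions have also been studied, with explicit weights in special cases such as those of Stieltjes and Carlitz; see [6]. The orthogonal polynomials attached to Gaudin models in [7, 8] depend on the space variables and not on the spectral ones. We know of no general evaluation of the weights of genus two, even for the sextic oscillator, and of no theory of genus two in several spectral variables.

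This paper has three aims. The first is to construct polynomials $P_n(E)$, $n\in\mathbb Z_{\ge0}^N$, in the eigenvalues $E=(E_1,\dots,E_N)$ of all the integrals of motion of a separable model, and to show that their weights of genus one are positive.

The second, and the main one, is to prove that for $|n|,|m|>M$
$$
\sum_{E\ \text{non-calculable}}\frac{P_n(E)P_m(E)}{D_0(E)\,\det\left(-\partial D_i/\partial E_j\right)_{i,j=1}^N}
=\frac{(-1)^{|n|}c(n)}{K_{|n|}}\,\delta_{nm}. \tag{1.1}
$$
Here $D_1=\dots=D_N=0$ are the quantization conditions, and $D_0$ is the spectral determinant of one further, unphysical, interval. The constants $c(n)$ and $K_m$ are given explicitly in (3.1) and (5.2). We also find the sign of every weight.

The third is to show that, for positive coupling,
$$
\frac1{(2\pi\mathrm i)^N}\int_{(\mathrm i\mathbb R)^N}\frac{P_n(E)P_m(E)}{D_0(E)D_1(E)\cdots D_N(E)}\,dE
=\frac{(-1)^{|n|}c(n)}{K_{|n|}}\,\delta_{nm}. \tag{1.2}
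$$
For the original model of [1], this yields an explicit positive weight for the polynomials $Q_n$.

## 2. Separable quasi-exactly solvable models

We use models of Gaudin type in separated variables [9, 10]. Fix points $a_0<a_1<\dots<a_{N+1}$, of which the outer two may be infinite. Fix an exponent $\gamma_j>0$ for each finite $a_j$, and a real coupling $\kappa$. There are four types.

| type | $(a_0,a_{N+1})$ | $s(t)$ | $r_0(t)$ | $\lambda_m$ |
|---|---|---|---|---|
| sextic | $(-\infty,\infty)$ | $1$ | $e^{-t^2/2}$ | $\kappa+m$ |
| hyperbolic | $(a_0,\infty)$ | $t-a_0$ | $(t-a_0)^{\gamma_0-1}e^{-t}$ | $\kappa+m$ |
| trigonometric | $(-\infty,a_{N+1})$ | $a_{N+1}-t$ | $(a_{N+1}-t)^{\gamma_{N+1}-1}e^{t}$ | $\kappa+m$ |
| elliptic | both finite | $(t-a_0)(a_{N+1}-t)$ | $(t-a_0)^{\gamma_0-1}(a_{N+1}-t)^{\gamma_{N+1}-1}$ | $\kappa+m(m+G-1)$ |

In the last row $G=\gamma_0+\dots+\gamma_{N+1}$. The sequence $\lambda_0,\lambda_1,\dots$ is strictly increasing. The model is quasi-exactly solvable when $\lambda_M=0$ for an integer $M\ge0$. If there is no such integer, we put $M=-1$.

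Unless stated otherwise, the indices $i,j,l$ run from $1$ to $N$. Put
$$
I_i=(a_i,a_{i+1})\quad(0\le i\le N),\qquad \sigma=\prod_j(t-a_j),\qquad r=r_0\prod_j|t-a_j|^{\gamma_j},\qquad p=sr .
$$
The separated equation is
$$
A(E)f\equiv-\frac1r(pf')'+Vf=0,\qquad V=\kappa-\sum_j\frac{E_j}{t-a_j}. \tag{2.1}
$$

**Spectral determinants.** At a finite $a_j$ the exponents of (2.1) are $0$ and $1-\gamma_j$. Let $g_j(t,E)$ be the solution holomorphic there with $g_j(a_j)=1$. At an infinite $a_j$, let $g_j$ be the solution with $g_j\sim|t|^{-\kappa}$. Solutions independent of it grow like $1/r$, up to a power of $t$. By the standard theory of singular points [11], the $g_j$ are entire in $(E,\kappa)$. The asymptotic expansions are locally uniform in these parameters and may be differentiated.

We define
$$
D_i(E)=p\,(g_i'g_{i+1}-g_ig_{i+1}')\big|_{t\in I_i},\qquad 0\le i\le N.
$$
This does not depend on $t$. Green's formula gives, for $1\le i\le N$,
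$$
\int_{I_i}(A(E)f)\,g_{i+1}\,r\,dt=D_i\,f(a_i),\qquad
\int_{I_{i-1}}(A(E)f)\,g_{i-1}\,r\,dt=D_{i-1}\,f(a_i). \tag{2.2}
$$
Here $f$ is any function that is smooth up to the finite ends of the interval and grows at most polynomially, with its derivatives, at an infinite end.

**Integrals of motion.** The configuration space is $\Omega=I_1\times\dots\times I_N$, with the scalar product $\langle\ ,\ \rangle$ of the measure
$$
d\mu=B\prod_ir(t_i)\,dt_i,\qquad B=\det\Big(\frac1{t_i-a_j}\Big)=(-1)^{N(N-1)/2}\frac{\Delta(a)\Delta(t)}{\prod_i\sigma(t_i)}. \tag{2.3}
$$
Here $\Delta(t)=\prod_{i<l}(t_l-t_i)$ and $a=(a_1,\dots,a_N)$. The last expression shows that $B>0$ on $\Omega$. Define coordinates $y_j$ by
$$
\frac{\prod_i(u-t_i)}{\sigma(u)}=1-\sum_j\frac{y_j}{u-a_j},\qquad\text{that is,}\qquad y_j=\frac{\prod_i(t_i-a_j)}{\prod_{l\ne j}(a_l-a_j)} .
$$
Polynomials in $y$ are the symmetric polynomials in $t$. The point $y=0$ is the corner $t_i=a_i$ of $\Omega$.

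Put $c_j(m)=s(a_j)\,m(m+\gamma_j-1)$. For $f=\prod_j(t-a_j)^{n_j}$, a partial fraction expansion gives
$$
\frac{A(0)f}{f}=\lambda_{|n|}+\sum_j\Big[\frac{b_j(n)}{t-a_j}-\frac{c_j(n_j)}{(t-a_j)^2}\Big],
$$
which defines polynomials $b_j(n)$. At $t=t_i$ we have $\sum_jy_j/(t_i-a_j)=1$. This relation turns the constant term and the double poles into simple poles. Writing $A_i$ for $A$ acting on $t_i$, we obtain
$$
A_i(E)\,q=\sum_j\frac{(L_j-E_j)\,q}{t_i-a_j} \tag{2.4}
$$
for functions $q(y)$. Here $L_j$ is the differential operator given by
$$
L_jy^n=\lambda_{|n|}y^{n+e_j}+b_j(n)y^n-c_j(n_j)y^{n-e_j}+\sum_{l\ne j}\frac{c_j(n_j)y^{n-e_j+e_l}+c_l(n_l)y^{n+e_j-e_l}}{a_j-a_l}, \tag{2.5}
$$
and the $e_j$ are the unit vectors. If $\lambda_M=0$, the $L_j$ preserve the polynomials of degree at most $M$. By Cramer's rule,
$$
B\,(L_j-E_j)\,q=\sum_iB_{ij}\,A_i(E)\,q, \tag{2.6}
$$
where the cofactor $B_{ij}$ does not depend on $t_i$.

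The hamiltonian is $\sum_jL_j$, up to a gauge factor and normalization. For example, in the sextic type put $y_j=x_j^2$ and $\chi=e^{-|x|^4/4}\prod_jx_j^{\gamma_j-1/2}e^{-a_jx_j^2/2}$. Then $H=\chi\sum_j(4L_j+2\gamma_ja_j)\chi^{-1}$ is
$$
H=-\nabla^2+\sum_j\Big[\frac{(\gamma_j-\frac12)(\gamma_j-\frac32)}{x_j^2}+x_j^2(|x|^2+a_j)^2\Big]+\Big(4\kappa-2-2\sum_j\gamma_j\Big)|x|^2. \tag{2.7}
$$
For $N=1$ this contains the model of [1] and the example of [2].

## 3. Bender–Dunne polynomials in several variables

The $t_i$ are holomorphic functions of $y$ near $y=0$. We can therefore define $P_n(E)$ by
$$
\Psi_E=\prod_ig_i(t_i,E)=\sum_n\frac{P_n(E)}{c(n)}(-y)^n,\qquad c(n)=\prod_js(a_j)^{n_j}\,n_j!\,(\gamma_j)_{n_j}. \tag{3.1}
$$
By (2.6), $L_j\Psi_E=E_j\Psi_E$ for every $E$. Comparing coefficients, we find $P_0=1$ and
$$
E_jP_n=P_{n+e_j}+b_j(n)P_n+\sum_{l\ne j}\frac{c_j(n_j)P_{n-e_j+e_l}+c_l(n_l)P_{n+e_j-e_l}}{a_j-a_l}-\lambda_{|n|-1}c_j(n_j)P_{n-e_j}. \tag{3.2}
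$$
By induction, $P_n$ equals $E^n$ plus terms of lower total degree. So the $P_n$ form a basis of $\mathbb C[E]$. We say that $P_n$ has genus one if $|n|\le M$, and genus two if $|n|>M$. For $N=1$ the latter polynomials are the products $P_{M+1}Q_n$.

Three consequences will be needed.

First, the linear independence of the $P_n$ shows that a finite linear combination of Taylor coefficients is determined by its values on the functions $\Psi_E$. Hence the $L_j$ commute, and
$$
\big(P_m(L)\,y^n\big)\big|_{y=0}=(-1)^{|n|}c(n)\,\delta_{nm}. \tag{3.3}
$$

Second, let $\nu_1,\dots,\nu_N$ be linear functionals on $\sigma^{-1}\mathbb C[t]$ that annihilate $A(E)\mathbb C[t]$. By (2.6), the functional $T(q)=(\nu_1\otimes\dots\otimes\nu_N)(Bq)$ on $\mathbb C[y]$ satisfies
$$
T(L_jq)=E_j\,T(q). \tag{3.4}
$$

Third, if any functional $T$ satisfies (3.4), then by (2.5) the numbers $\lambda_0\cdots\lambda_{|n|-1}T(y^n)$ obey (3.2). Thus
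$$
\lambda_0\cdots\lambda_{|n|-1}\,T(y^n)=P_n(E)\,T(1). \tag{3.5}
$$

## 4. Expansion in eigenfunctions

The joint spectrum of the model is
$$
\mathcal E=\{E\in\mathbb R^N:\ D_1(E)=\dots=D_N(E)=0\}.
$$
For $E\in\mathcal E$ we have $g_i=F_ig_{i+1}$ on $I_i$, with constants $F_i\ne0$. Formula (2.2), used at another point $E'$ with $f=g_i(t,E)$, gives
$$
D_i(E')=\sum_j(E_j-E_j')\int_{I_i}\frac{g_i(t,E)\,g_{i+1}(t,E')}{t-a_j}\,r\,dt .
$$
If $E'\in\mathcal E$ and $E'\ne E$, the matrix of these integrals is singular, and so $\langle\Psi_E,\Psi_{E'}\rangle=0$. Letting $E'\to E$ instead, we get
$$
\|\Psi_E\|^2=F_1\cdots F_N\,\mathcal J(E),\qquad \mathcal J=\det\left(-\partial D_i/\partial E_j\right)_{i,j=1}^N . \tag{4.1}
$$
In particular $\mathcal J\ne0$ on $\mathcal E$. We put
$$
T_E(q)=\frac{\langle q,\Psi_E\rangle}{\|\Psi_E\|^2}.
$$
By (2.2), this functional satisfies (3.4).

We need the expansion of a polynomial in the $\Psi_E$ to converge at the singular corner $y=0$. Completeness theorems for multiparameter problems are well known [12, 13]. We include a proof adapted to our singular coefficients.

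**The one-dimensional spaces.** Let $X_i=L^2\big(I_i,(1+\sum_j|t-a_j|^{-1})\,r\,dt\big)$. Let $Y_i$ be the space of those $f\in X_i$ for which $\int p|f'|^2<\infty$. Fix $t_*\in I_i$. Then
$$
|f(t)-f(t_*)|^2\le\Big|\int_{t_*}^t\frac{du}{p(u)}\Big|\int_{I_i}p|f'|^2 .
$$
Near a finite end, the first factor on the right is integrable against the weight of $X_i$.

Near $t=+\infty$ we have $p=O(tr)$ and $tr=O(-p')$. Integrating $-p'|f|^2$ by parts and using the Cauchy–Schwarz inequality, we bound $\int^\infty t|f|^2r\,dt$ by a multiple of $|f(t_*)|^2+\int p|f'|^2$.

The last expression is therefore an equivalent squared norm on $Y_i$, and the embedding $Y_i\subset X_i$ is compact. Polynomials are dense in $Y_i$, because they are dense in $L^2(I_i,p\,dt)$.

Suppose that $0\ne f\in Y_i$ satisfies
$$
\int_{I_i}(pf'\bar v'+Vrf\bar v)\,dt=0 \tag{4.2}
$$
for all polynomials $v$, and hence for all $v\in Y_i$. Then $f$ solves (2.1), $pf'\to0$ at the finite ends, and $f$ is not a growing solution at infinity. So $D_i(E)=0$ and $f$ is a multiple of $g_i$.

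**Convergence in norm.** We use the following theorem of Atkinson [12, Ch. 7]. Let $\mathfrak a_i$ and $\mathfrak b_{ij}$ be hermitian forms on finite-dimensional spaces $W_i$. Suppose that the form $\det(\mathfrak b_{ij})$ on $W_1\otimes\dots\otimes W_N$ is positive definite. Then there is a basis, orthonormal for this form, of products $\Phi=f_1\otimes\dots\otimes f_N$ such that $\mathfrak a_i(f_i,\cdot)=\sum_jE_j\mathfrak b_{ij}(f_i,\cdot)$ for some $E\in\mathbb R^N$ depending on $\Phi$.

Apply this to (4.2), with $W_i$ the polynomials of degree at most $d$. The determinant form is then $\langle\ ,\ \rangle$. Fix $q\in\mathbb C[y]$ and take $d$ large. By (2.6), $\langle L_jq,\Phi\rangle=E_j\langle q,\Phi\rangle$. Hence the vectors $\Phi$ with $|E|>R$ contribute at most $R^{-2}\sum_j\|L_jq\|^2$ to $\|q\|^2$.

If $|E|\le R$, the factors $f_i$, normalized in $X_i$, are bounded in $Y_i$. Multiplication of the factors is a continuous map to $L^2(\mu)$, and it takes nonzero factors to a nonzero product. So these $\Phi$ lie in a compact set independent of $d$. Being orthonormal, they are bounded in number. The same reasoning shows that $\mathcal E$ has finitely many points in every ball.

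Along a subsequence $d\to\infty$, these $\Phi$ converge to an orthonormal family. The limiting factors satisfy (4.2), so each member of the family is a multiple of some $\Psi_E$ with $E\in\mathcal E$. Letting $R\to\infty$ gives Parseval's identity for $q$, that is,
$$
q=\sum_{E\in\mathcal E}T_E(q)\,\Psi_E\quad\text{in }L^2(\mu). \tag{4.3}
$$
By (3.4) and Bessel's inequality, we also have
$$
\sum_{E\in\mathcal E}|E|^{2k}\,|T_E(q)|^2\,\|\Psi_E\|^2<\infty\quad\text{for every }k\ge0. \tag{4.4}
$$

**Convergence at the corner.** Let $\Omega_\delta=\prod_i(a_i,a_i+\delta)$. For small $\delta$ its measure is of exact order $\delta^{\gamma_1+\dots+\gamma_N}$. The function $g_i$ satisfies
$$
g_i(t)=1+\int_{a_i}^t\frac{du}{p(u)}\int_{a_i}^uVg_i\,r ,
$$
and the integral operator has norm $O((1+|E|)\delta)$ on $C[a_i,a_i+\delta]$. So there is a constant $\theta>0$ such that
$$
2^{-N}\le\Psi_E\le2^N\quad\text{on }\Omega_\delta\quad\text{whenever }1+|E|\le\theta/\delta .
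$$
Bessel's inequality for the indicator function of $\Omega_\delta$ now gives
$$
\sum_{1+|E|\le\theta/\delta}\|\Psi_E\|^{-2}\le4^N/\mu(\Omega_\delta).
$$
Together with (4.4) and the Cauchy–Schwarz inequality, this shows that $\sum_E|T_E(q)|<\infty$.

Average (4.3) over $\Omega_\delta$ and let $\delta\to0$. By (4.4), the terms with $1+|E|>\theta/\delta$ contribute $O(\delta^k\mu(\Omega_\delta)^{-1/2})$ for every $k$. Dominated convergence applies to the other terms. Hence $q(0)=\sum_ET_E(q)$.

Finally take $q=P_m(L)y^n$ and use (3.3). We obtain the absolutely convergent identity
$$
\sum_{E\in\mathcal E}P_m(E)\,T_E(y^n)=(-1)^{|n|}c(n)\,\delta_{nm}. \tag{4.5}
$$

## 5. A determinant of periods

It remains to evaluate $T_E(y^n)$. We do this by a difference equation, a method used for determinants of periods by Varchenko and by Loeser and Sabbah [14]. Define
$$
S=\Delta(a)\int_{I_0\times\dots\times I_N}\Delta(t_0,\dots,t_N)\prod_{i=0}^N\frac{r(t_i)}{|\sigma(t_i)|}\,dt_i>0. \tag{5.1}
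$$
This is the Dixon–Anderson integral [15] or a confluent form of it. In the sextic type, for instance,
$$
S=\sqrt{2\pi}\prod_j\Gamma(\gamma_j)\,|\sigma'(a_j)|^{\gamma_j}e^{-a_j^2/2}.
$$
In the elliptic type write $\lambda_m=(m+\alpha)(m+\beta)$. Put
$$
K_m=\frac{S\,\Gamma(G)}{\Gamma(\alpha+m)\Gamma(\beta+m)}\quad\text{(elliptic type)},\qquad K_m=\frac{S}{\Gamma(\kappa+m)}\quad\text{(other types)}. \tag{5.2}
$$
Then $K_m$ is continuous in $\kappa$, and $K_0=\lambda_0\cdots\lambda_{m-1}K_m$. Also, $K_m=0$ exactly when $m\le M$.

In this section we assume $M=-1$. Consider $N+1$ functionals $\nu_i(f)=\int fh_ir\,dt$, $0\le i\le N$, absolutely convergent on $\sigma^{-1}\mathbb C[t]$, with the following properties.

a) The density $h_0$ vanishes outside $I_0$, and for $i\ge1$ the density $h_i$ vanishes outside $(a_1,a_{i+1})$. We call $a_0$ and $a_{i+1}$ their respective far ends.

b) At its far end $a_j$, the ratio $h_i/g_j$ tends to a number $F_i$.

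c) There are constants $d_i$ such that $\nu_i(A(E)f)=d_if(a_1)$ for all polynomials $f$.

Let $\mathcal D$ be the determinant with rows $\big(d_i,\nu_i(\frac1{t-a_1}),\dots,\nu_i(\frac1{t-a_N})\big)$, $0\le i\le N$. To compute it, put $v_k=(t-a_1)^k/\sigma$ and
$$
C_m=(-1)^{m+N(N+1)/2}\det\big(\nu_i(v_{m+k})\big)_{i,k=0}^N .
$$
By a), this equals
$$
C_m=(-1)^{N(N+1)/2}\int\Delta(t_0,\dots,t_N)\prod_{i=0}^N|t_i-a_1|^m\,\frac{h_i(t_i)r(t_i)}{\sigma(t_i)}\,dt_i. \tag{5.3}
$$
The extreme coefficients in the expansion
$$
A(E)(t-a_1)^m=\lambda_mv_{m+N}+\dots-\sigma'(a_1)c_1(m)\,v_{m-1}
$$
do not depend on $E$. Use this expansion and c) to eliminate the last column of $C_m$. Since $\sigma'(a_1)$ has sign $(-1)^{N-1}$, we get
$$
\lambda_mC_m=|\sigma'(a_1)|\,c_1(m)\,C_{m-1}\quad(m\ge1),\qquad \lambda_0\,\Delta(a)\,C_0=\mathcal D .
$$
The second equality uses the Cauchy determinant (2.3).

Let $C_m^0$ be the integral (5.3) with $h_i$ replaced by the indicator function of $I_i$. These densities correspond to $\kappa=0$ and $E=0$. So $C^0_m$ obeys the same recurrence for $m\ge1$, with $\lambda_m-\kappa$ in place of $\lambda_m$. Since $\Delta(a)C_0^0=S$, we have for every $m$
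$$
\mathcal D=S\,\kappa\prod_{k=1}^m\frac{\lambda_k}{\lambda_k-\kappa}\cdot\frac{C_m}{C_m^0}. \tag{5.4}
$$

Now let $m\to\infty$ and apply Laplace's method to both integrals. If the far end of $h_i$ is finite, $t_i$ concentrates at that end. If it is infinite, $|t_i|/\sqrt m$ concentrates at $1$ in the sextic type, and $|t_i|/m$ does so in the hyperbolic and trigonometric types. The complement of any fixed neighbourhood of these limits contributes an amount exponentially small compared with $C_m^0$. The integrand of $C_m^0$ is positive, so b) gives
$$
\frac{C_m}{C_m^0}=\big(F_0\cdots F_N+o(1)\big)\times\begin{cases}1&\text{(elliptic type)},\\ m^{-\kappa}&\text{(other types)}.\end{cases}
$$
In the sextic type, each of the two infinite ends supplies a factor $m^{-\kappa/2}$. Gauss's product formula for the gamma function turns (5.4) into
$$
\mathcal D=K_0\,F_0F_1\cdots F_N. \tag{5.5}
$$

## 6. Weight functions

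Let $E\in\mathcal E$, and suppose first that $M=-1$. For $0\le i\le N$ take $h_i=g_i$ on $I_i$ and $h_i=0$ elsewhere. By (2.2), $(d_0,\dots,d_N)=(D_0,0,\dots,0)$. Moreover $F_0=1$, and $F_1,\dots,F_N$ are the constants of section 4. Formula (5.5) becomes
$$
D_0\,\langle1,\Psi_E\rangle=K_0F_1\cdots F_N .
$$
The unknown constants $F_i$ cancel on division by (4.1). With (3.5) we obtain
$$
D_0(E)\,\mathcal J(E)\,T_E(y^n)=K_{|n|}\,P_n(E). \tag{6.1}
$$
Since $\mathcal J\neq0$, each point of $\mathcal E$ moves continuously under a small change of $\kappa$. So (6.1) extends by continuity to the quasi-exactly solvable values of $\kappa$.

**Calculable and non-calculable levels.** We call $E\in\mathcal E$ exactly calculable if (2.1) has a nonzero polynomial solution. Let $\mathcal E_1$ be the set of these levels, and let $\mathcal E_2=\mathcal E\setminus\mathcal E_1$. A polynomial solution must have degree $M$ and be proportional to every $g_j$. Then $\Psi_E$ is a polynomial in $y$ of degree at most $M$, and
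$$
P_n(E)=0\qquad(E\in\mathcal E_1,\ |n|>M). \tag{6.2}
$$

We shall use two classical facts.

The first is due to Stieltjes. For any integers $k_0,\dots,k_N\ge0$ there is a polynomial $f^*$, with $k_i$ simple zeros in $I_i$ and no others, which solves (2.1) for some real $\kappa^*$ and $E^*$. Indeed, choose its zeros $x_u$ to maximize $\prod_up(x_u)\prod_{u<v}(x_u-x_v)^2$. Then $(pf^{*\prime})'$ vanishes at each $x_u$, so $V^*=(pf^{*\prime})'/(rf^*)$ has the required form. Comparing leading terms gives $\kappa-\kappa^*=\lambda_{\deg f^*}$.

The second is Sturm's comparison theorem. Suppose that the solutions for $V$ and $V^*$ both satisfy the boundary conditions on $I_i$ and have equally many zeros there. Then $V-V^*$ changes sign in $I_i$ or vanishes identically.

For $E\in\mathcal E$, let $k_i$ be the number of zeros of $g_i$ in $I_i$, and put $k(E)=k_1+\dots+k_N$.

Suppose that $k(E)\le M$. Take $f^*$ with $k_0=M-k(E)$. Then $\kappa^*=\kappa$, so $V-V^*$ cannot have $N$ zeros unless it vanishes identically. Hence $V=V^*$ and $E\in\mathcal E_1$. In a quasi-exactly solvable model we therefore have $\lambda_{k(E)}>0$ throughout $\mathcal E_2$.

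Suppose next that $\lambda_{k(E)}>0$. Take $f^*$ with $k_0=0$, normalized to be positive on $I_0$. Then $V-V^*$ has a zero $t_i^*$ in each of $I_1,\dots,I_N$, and so
$$
V-V^*=\lambda_{k(E)}\frac{\prod_i(t-t_i^*)}{\sigma(t)}>0\quad\text{on }I_0 .
$$
By Sturm comparison with $f^*$, the solution $g_0$ is positive on $I_0$. Formula (2.2) then gives
$$
D_0f^*(a_1)=\int_{I_0}(V-V^*)f^*g_0\,r\,dt>0 .
$$
The sign of $F_i$ is $(-1)^{k_i}$. In view of (4.1),
$$
D_0(E)>0,\qquad\operatorname{sign}\mathcal J(E)=(-1)^{k(E)}. \tag{6.3}
$$
Thus $D_0\ne0$ on $\mathcal E_2$ when $M\ge0$. When $M=-1$, the same follows from (6.1) with $n=0$.

**Weight function of genus one.** Let $|n|,|m|\le M$. Then $K_{|n|}=0$, so (6.1) gives $T_E(y^n)=0$ on $\mathcal E_2$. Put $\omega(E)=T_E(1)$. From (4.5) and (3.5),
$$
\sum_{E\in\mathcal E_1}\omega(E)P_n(E)P_m(E)=N_n\delta_{nm},\qquad N_n=c(n)\,|\lambda_0\cdots\lambda_{|n|-1}|>0. \tag{6.4}
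$$
Comparing ranks shows that $\mathcal E_1$ has at least $\binom{M+N}N$ points. It has no more, because the corresponding $\Psi_E$ are mutually orthogonal polynomials of degree at most $M$. The matrix $(P_n(E))$ in (6.4) is therefore square and invertible. Inverting it gives
$$
\omega(E)=\Big(\sum_{|n|\le M}\frac{P_n(E)^2}{N_n}\Big)^{-1}>0 .
$$
This answers the positivity question of [2] for all the models of section 2. This finite-dimensional part of the theory is close to the description of the Bethe algebra of the Gaudin model in [16].

**Weight function of genus two.** Let $|n|,|m|>M$. By (6.2), only $\mathcal E_2$ contributes to (4.5). Substituting (6.1), we reach the main result.

> *For every model of section 2, in every dimension $N$ and for every real $\kappa$, the polynomials with $|n|,|m|>M$ satisfy*
> $$
> \sum_{E\in\mathcal E_2}\rho(E)P_n(E)P_m(E)=\frac{(-1)^{|n|}c(n)}{K_{|n|}}\,\delta_{nm},\qquad \rho(E)=\frac1{D_0(E)\,\mathcal J(E)}, \tag{6.5}
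> $$
> *and the series converges absolutely. If the model is quasi-exactly solvable, or if $\kappa>0$, every weight $\rho(E)$ has the sign $(-1)^{k(E)}$.*

This is (1.1). For $N=1$, the weight of the quotients $Q_n$ is $P_{M+1}^2\rho$. By (6.1) it is proportional to $P_{M+1}(E)\,T_E(y^{M+1})$, which is the quantity left unevaluated in section 5 of [2].

## 7. A continuous weight function

In this section $\kappa>0$, so that $M=-1$. Define functionals on $\sigma^{-1}\mathbb C[t]$ by
$$
\varphi_i^+(f)=\frac1{D_i}\int_{I_i}fg_{i+1}\,r\,dt,\qquad\varphi_i^-(f)=\frac1{D_{i-1}}\int_{I_{i-1}}fg_{i-1}\,r\,dt .
$$
By (2.2), $\varphi_i^\pm(A(E)f)=f(a_i)$ for polynomials $f$.

**A uniform bound.** Suppose that $E$ is complex and $\operatorname{Re}V\ge\kappa$ on $I_i$. Write $g=g_{i+1}(t,E)$ and $g^0=g_{i+1}(t,0)$. We have
$$
\operatorname{Re}(pg'\bar g)(t)=-\int_t^{a_{i+1}}\big(p|g'|^2+\operatorname{Re}V\,r|g|^2\big)<0 .
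$$
So $g$ has no zeros in $I_i$. Likewise, $g^0$ is positive and decreasing.

The equation implies $(p|g|')'\ge\kappa r|g|$. Hence $p(|g|'g^0-|g|g^{0\prime})$ is nondecreasing. It vanishes at $a_{i+1}$, so it is nonpositive. For $a_i<u<t$ it follows that
$$
\frac{|g(t)|}{g^0(t)}\le\frac{|g(u)|}{g^0(u)}\le\frac{|g'(u)|}{|g^{0\prime}(u)|}.
$$
As $u\to a_i$, the right side tends to $|D_i(E)|/D_i(0)$, where $D_i(0)=\kappa\int_{I_i}g^0r\,dt>0$. Therefore
$$
D_i(E)\ne0,\qquad\Big|\frac{g_{i+1}(t,E)}{D_i(E)}\Big|\le\frac{g_{i+1}(t,0)}{D_i(0)}. \tag{7.1}
$$
The mirror argument applies to $g_{i-1}/D_{i-1}$. So each $\varphi_i^\pm(f)$ is holomorphic and bounded in $E$ wherever $\operatorname{Re}V\ge\kappa$ on its interval of integration.

**The integrand.** For imaginary $E$, put
$$
T(q;E)=\Big(\bigotimes_i(\varphi_i^+-\varphi_i^-)\Big)(Bq).
$$
This functional satisfies (3.4). Apply (5.5) with $\nu_0=\varphi_1^-$, $\nu_1=\varphi_1^+$, and $\nu_i=\varphi_i^+-\varphi_i^-$ for $i\ge2$. Then $(d_i)=(1,1,0,\dots,0)$ and $F_i=1/D_i$. Subtracting row $0$ from row $1$ shows that $\mathcal D=T(1;E)$. By (3.5),
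$$
T(y^n;E)=\frac{K_{|n|}P_n(E)}{D_0\cdots D_N}. \tag{7.2}
$$
The left side is bounded on $(\mathrm i\mathbb R)^N$ for each $n$. Since the $P_n$ span $\mathbb C[E]$, the function $1/(D_0\cdots D_N)$ decreases there faster than any power. It remains to prove that
$$
(2\pi\mathrm i)^{-N}\int_{(\mathrm i\mathbb R)^N}T(q;E)\,dE=q(0),\qquad q\in\mathbb C[y]. \tag{7.3}
$$

**Moving the contour.** Put $z_l=E_1+\dots+E_l$, $Z_l=L_1+\dots+L_l$, and
$$
u_l=\frac1{t-a_l}-\frac1{t-a_{l+1}}\quad(l<N),\qquad u_N=\frac1{t-a_N}.
$$
Then $V=\kappa-\sum_lz_lu_l$ and $B=\det(u_l(t_i))$, and (2.4) reads
$$
A_i(E)\,q=\sum_lu_l(t_i)(Z_l-z_l)\,q. \tag{7.4}
$$
For $R\ge0$, let $\mathcal C_R$ be the plane on which $\operatorname{Re}z_l=-R$ for all $l$. On it $\operatorname{Re}V=\kappa+R/(t-a_1)$. So the bound (7.1) applies on $I_1,\dots,I_N$, and also on $I_0$ when $R=0$. Since $u_l<0$ on every interval except $I_l$, the bound persists on those intervals when $z_l$ moves to the right.

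Insert the factor $\eta_R=\prod_l(1+z_l/2R)^{-2}$ in (7.3). It can be removed as $R\to\infty$, by dominated convergence. Closing the $z_l$ contour to the right gives the following rule.

(∗) A term that contains no integral over $I_l$, and depends on $z_l$ only through the functionals $\varphi$, has zero integral against $\eta_R$.

Expand $T$ into $2^N$ terms. If a term contains some $\varphi_l^-$, choose the largest such $l$. That term has no integral over $I_l$, so (∗) removes it. Only the term with all signs $+$ remains. In it we shift $\mathcal C_0$ to $\mathcal C_R$, by Cauchy's theorem along the direction $(1,\dots,1)$.

**Evaluation.** The next step follows the pattern of the Cauchy–Weil formula. Let $\mathrm{ev}_i$ denote evaluation at $t_i=a_i$. For $0\le m\le N$ put
$$
\xi_m=\varphi_1^+\otimes\dots\otimes\varphi_m^+\otimes\mathrm{ev}_{m+1}\otimes\dots\otimes\mathrm{ev}_N,\qquad\Xi_m(q)=\xi_m\big(q\det(u_l(t_i))_{i,l\le m}\big).
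$$
The remaining term is $\Xi_N(q)$, while $\Xi_0(q)=q(0)$. Introduce the truncated resolvents
$$
\Theta_l=-\sum_{k=0}^NZ_l^kz_l^{-k-1},\qquad(Z_l-z_l)\Theta_l=1-(Z_l/z_l)^{N+1}.
$$
Write $\approx$ between expressions whose integrals against $\eta_R$ over $\mathcal C_R$ differ by $o(1)$ as $R\to\infty$. On $\mathcal C_R$ we have $|z_l|\ge R$ and $\int|\eta_R|\,|dz|=O(R^N)$. So, within $\approx$, we may replace $(Z_l-z_l)\Theta_l$ by $1$.

Fix $m\ge1$ and put $\tilde q=\Theta_m\cdots\Theta_Nq$. Let $U_1,\dots,U_m$ be the cofactors of the column $l=m$ in $(u_l(t_i))_{i,l\le m}$. By (7.4),
$$
\sum_{i\le m}\xi_m\big(U_iA_i(E)\tilde q\big)=\Xi_m\big((Z_m-z_m)\tilde q\big)+\sum_{l>m}\sum_{i\le m}\xi_m\big(U_iu_l(t_i)(Z_l-z_l)\tilde q\big).
$$
On the left, $\varphi_i^+A_i(E)=\mathrm{ev}_i$. Each term with $i<m$ thus loses its integral over $I_i$ and is removed by (∗). The term $i=m$ is $\Xi_{m-1}(\tilde q)$. In the double sum on the right, $Z_l-z_l$ cancels $\Theta_l$, and (∗) applies again. Hence
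$$
\Xi_m(\Theta_{m+1}\cdots\Theta_Nq)\approx\Xi_{m-1}(\Theta_m\cdots\Theta_Nq).
$$
Taking $m=N,\dots,1$ in turn gives $\Xi_N(q)\approx(\Theta_1\cdots\Theta_Nq)(0)$. Finally,
$$
-\frac1{2\pi\mathrm i}\int_{-R-\mathrm i\infty}^{-R+\mathrm i\infty}\frac{z^{-k-1}\,dz}{(1+z/2R)^2}=\frac{k+1}{(-2R)^k}\longrightarrow\delta_{k0}.
$$
This proves (7.3). Putting $q=P_m(L)y^n$ and using (7.2) and (3.3), we obtain the second result.

> *For every model of section 2 with $\kappa>0$, the product $D_0\cdots D_N$ has no zeros on $(\mathrm i\mathbb R)^N$. Formula (1.2) holds for all $n$ and $m$, and the integral converges absolutely.*

## 8. Examples

**Example 1.** Consider the model of Bender and Dunne. It is (2.7) with $N=1$, $a_1=0$, $\gamma_1=\gamma$ and $\kappa=-M$, and its energy is $4E$. Equation (2.1) and the recurrence (3.2) become
$$
-tf''-(\gamma-t^2)f'+\kappa tf=Ef,\qquad P_{n+1}=EP_n+n(n+\gamma-1)(n+\kappa-1)P_{n-1}.
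$$
The reflection $t\to-t$ gives $D_0(E)=D_1(-E)$.

Let a tilde refer to the parameters $\tilde\kappa=M+2$ and $\tilde\gamma=\gamma+M+1$. Shifting $n$ in the recurrence shows that $Q_n=\tilde P_n$. Differentiating the equation $M+1$ times produces the equation with these parameters. So, by (3.1),
$$
g_1^{(M+1)}=\mathrm{const}\cdot P_{M+1}(E)\,\tilde g_1 .
$$
As $t\to\infty$ we have $g_1=(D_1+o(1))\,t^{\kappa-\gamma-1}e^{t^2/2}$, and similarly for $\tilde g_1$. Comparing the two sides gives
$$
D_1=\mathrm{const}\cdot P_{M+1}\tilde D_1 .
$$
This is the spectral equivalence found in [5].

The zeros of $\tilde D_1$ are thus the non-calculable levels $\varepsilon_k$, $k>M$, and they are positive by (7.1). The spectral determinant of the sextic oscillator is entire of order less than one [5, 11]. Hence $\tilde D_1$ is proportional to $\prod_{k>M}(1-E/\varepsilon_k)$. Formula (6.5) then shows that the $Q_n$ are orthogonal on the points $\varepsilon_k$, with weights
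$$
\rho_k=\mathrm{const}\cdot\varepsilon_k\prod_{l>M,\ l\ne k}\Big(1-\frac{\varepsilon_k^2}{\varepsilon_l^2}\Big)^{-1}.
$$
The weights are therefore determined by the levels alone. Since $\tilde\kappa>0$, formula (1.2) also applies, and it gives
$$
\int_{-\infty}^\infty\frac{Q_n(\mathrm iu)\,Q_m(\mathrm iu)}{\prod_{k>M}(1+u^2/\varepsilon_k^2)}\,du=0,\qquad n\ne m .
$$
So the real polynomials $\mathrm i^{-n}Q_n(\mathrm iu)$ have a positive weight function built from the non-calculable levels.

**Example 2.** Take the elliptic type with $N=1$, $\gamma_0=\gamma_1=\gamma_2=\frac12$ and $\kappa=0$, so that $M=0$. In the variable $\int dt/p$ the equation has constant coefficients on each interval. With $\ell_i=\int_{I_i}dt/p$,
$$
D_1=-\sqrt E\,\sin(\ell_1\sqrt E),\qquad D_0=\sqrt E\,\sinh(\ell_0\sqrt E).
$$
The non-calculable levels are $(\pi k/\ell_1)^2$ with $k\ge1$, and (6.5) gives
$$
\rho=\frac{2(-1)^k}{\pi k\,\sinh(\pi k\ell_0/\ell_1)} .
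$$
These are weights of the classical Stieltjes–Carlitz kind, which are usually obtained from Fourier series of elliptic functions.

## 9. Conclusion

For the models of section 2, the weights of genus two are governed by the function $1/(D_0\cdots D_N)$. Of its factors, $N$ give the spectrum. The remaining one belongs to the unphysical interval and replaces the scalar products of the formal theory.

We have assumed that the finite singular points are real and regular, with positive $\gamma_j$. Models with complex singular points or finite irregular ones are not covered, and neither are non-separable models. The discrete formula (6.5) holds for all real $\kappa$. The continuous formula has been proved only for $\kappa>0$ and, through Example 1, for the original Bender–Dunne model. Its extension to $\kappa\le0$ in several dimensions would require a different contour, and we leave it open.
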